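\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pr}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oG}{\mathring{\Gamma}}
\newcommand{\ox}{\mathring{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title[{\L}ojasiewicz inequalities via the area integrand]{{\L}ojasiewicz inequalities for cylindrical self-shrinkers via the area integrand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

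\begin{abstract}
We give a short proof of Zhu's {\L}ojasiewicz inequalities for cylinders over simply non-integrable self-shrinkers, in any codimension, and of the resulting uniqueness and rigidity theorems. We expand the Gaussian area of a graph instead of its shrinker mean curvature. The area integrand is of first order and is constant along the axis, so the argument takes place in $W^{1,2}$ and needs no curvature bounds. The applications follow from one scalar recursion.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $\Sigma^n\subset\R^N$ is a self-shrinker if the quantity
\[
\phi:=\frac{x^\perp}{2}-\bH
\]
vanishes, where $\bH=-\tr A$ is the mean curvature vector. Shrinkers are the critical points of the Gaussian area
\[
F(\Sigma)=\int_\Sigma\rho,\qquad \rho=(4\pi)^{-n/2}\e^{-|x|^2/4},
\]
and they generate the tangent flows at singularities of mean curvature flow (MCF).

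Zhu \cite{Z} proved uniqueness and rigidity for cylinders over the closed shrinkers that he calls simply non-integrable. These include the round spheres and the Abresch--Langer curves \cite{AL}. The purpose of this article is to prove his theorems by a shorter and more elementary route. Throughout, $\oG^k\subset\R^{k+m}$ is a closed, simply non-integrable shrinker (see Section \ref{sec:def}) and
\[
\Gamma=\oG\times\R^{n-k}\subset\R^N .
\]
As in \cite{Z}, flows are smooth and properly immersed, with finite entropy $\lambda$.

\begin{theorem}[Uniqueness of tangent flows]\label{thm:unique}
Suppose that $\Gamma$, with multiplicity one, generates a tangent flow of a MCF $M_t$ at $(x_0,t_0)$. If $\oG$ is not embedded, suppose also that $\sqrt{t_0-t}\,|A_{M_t}|$ is bounded (type I). Then there is no other tangent flow at $(x_0,t_0)$.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigid}
Given $\lambda_0$ and $K_0$, there is $R_1$ with the following property. Let $\Sigma$ be a shrinker with $\lambda(\Sigma)\le\lambda_0$, and with $|A|\le K_0$ if $\oG$ is not embedded. If for some $R\ge R_1$ the piece $\Sigma\cap B_R$ is a graph $U$ over $\Gamma$ with $\|U\|_{C^2}\le 1/R$, then $\Sigma$ is a rotation of $\Gamma$.
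\end{theorem}

Both rest on the next two inequalities, which are the main theorems of \cite{Z}. All integral norms carry the weight $\rho$, and all constants may depend on $\Gamma\subset\R^N$.

\begin{theorem}[{\L}ojasiewicz inequality of the first kind]\label{thm:first}
There are $\epsilon_0,R_0,C>0$ as follows. Let $\epsilon\le\epsilon_0$ and $R\ge R_0$, and let $\Sigma\cap B_R$ be the graph of a normal field $U$ over a rotation of $\Gamma$, with
\begin{equation}\label{eq:hyp}
\|U\|_{C^1}\le\epsilon,\qquad \|U\|_{L^2}\le\epsilon/R .
\end{equation}
Then some rotation of $\Gamma$ carries a compactly supported normal field $V$, with $\|V\|_{C^1}\le C\epsilon$, whose graph contains $\Sigma\cap B_{R-4}$ and which satisfies
\begin{equation}\label{eq:first}
\|V\|_{W^{1,2}}^2\le C_{q,\beta}\Big(\|\phi\|_{L^q(B_R)}+\|\phi\|_{L^2(B_R)}^{2\beta}+\e^{-\beta(R-5)^2/4}\Big)
\end{equation}
for all $q>1$ and $\beta\in[\frac12,1)$. If moreover $|A|+|\nabla A|\le K_1$ on $\Sigma\cap B_R$, then $\|V\|_{C^{2,\alpha}}\le C(K_1)\,\epsilon^{(1-\alpha)/2}$.
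\end{theorem}

\begin{theorem}[{\L}ojasiewicz inequality of the second kind]\label{thm:second}
If $\Sigma$ is as in Theorem \ref{thm:first} and $\lambda(\Sigma)\le\lambda_0$, then
\begin{equation}\label{eq:second}
|F(\Sigma)-F(\Gamma)|\le C(\lambda_0)\Big(\|\phi\|_{L^2(B_R)}^{3/2}+\e^{-(R-5)^2/4}\Big).
\end{equation}
\end{theorem}

These inequalities contain those of \cite[Theorems 1.3, 1.4 and 7.1]{Z}. Indeed, the hypothesis $\|U\|_{L^2}^2\le\e^{-R^2/8}$ used there implies the second bound in \eqref{eq:hyp} for large $R$. We need neither $C^2$ smallness nor bounds on $\nabla^jA$ for \eqref{eq:first} and \eqref{eq:second}, and the Gaussian exponent in \eqref{eq:second} is $\frac14$ in place of $\frac3{16}$. One auxiliary clause differs: we obtain $\|V\|_{C^{2,\alpha}}\le\epsilon_1$ by choosing $\epsilon$ after $\epsilon_1$ and $K_1$, whereas \cite{Z} quantifies in the opposite order. In that order the clause is false; see Remark \ref{rem:order}.

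\subsection{Simply non-integrable shrinkers}\label{sec:def}

Write $A^V=\langle A,V\rangle$, and let $\nabla$ act on normal fields by the normal connection. Set
\[
\cL=\Delta-\tfrac12\nabla_{x^\top},\qquad LV=\cL V+\tfrac12V+A^V_{ij}A_{ij}.
\]
Following \cite{Z}, a closed shrinker $\oG\subset\R^{k+m}$ is \emph{simply non-integrable} if it has three properties.
\begin{itemize}
\item[(A1)] Every function with $\cL v=-\frac12v$ is the restriction of a linear function.
\item[(A2)] For an integer $b\ge0$, the normal fields with $LZ=\frac b2Z$ are spanned by the rotations $x_i\pr_{x_j}^\perp-x_j\pr_{x_i}^\perp$ if $b=0$, by the translations $\pr_{x_i}^\perp$ if $b=1$, and by $\bH$ if $b=2$. They vanish if $b\ge3$.
\item[(A3)] The following number is nonzero:
\[
B_1(\oG)=\int_{\oG}\Big(A^{\bH}_{ij}A^{\bH}_{jl}A^{\bH}_{li}-3A^{\bH}_{ij}\langle\nabla_i\bH,\nabla_j\bH\rangle\Big)\rho .
\]
\end{itemize}

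\subsection{Background}

The use of {\L}ojasiewicz inequalities for uniqueness of blowups goes back to Simon \cite{Si}. It was carried out for closed shrinkers by Schulze \cite{Sch} and for asymptotically conical ones by Chodosh--Schulze \cite{CS}. For round cylinders, rigidity is due to Colding--Ilmanen--Minicozzi \cite{CIM}, and uniqueness and the first inequalities of the above kinds are due to Colding--Minicozzi \cite{CM15,CM19}. Their proofs use the tensor $A/|\bH|$; see \cite{Z2} for the other mean convex cylinders. In \cite{Z}, inspired by Evans--Lotay--Schulze \cite{ELS}, Zhu replaced this tensor by a second order expansion of $\phi$. His is the only earlier proof that we know for the whole class.

Two further proofs of uniqueness and rigidity are known for round cylinders. Ghosh \cite{G} constructs comparison flows and proves a non-concentration estimate and a three-annulus lemma. Bamler--Lai \cite{BL} reduce a gauged flow to a system of ordinary differential inequalities. Neither goes through Theorems \ref{thm:first} and \ref{thm:second}.

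\subsection{Technical overview}

We keep Zhu's basic mechanism: a Jacobi field that is not a rotation is obstructed at second order. The simplification comes from three changes.

First, we expand $F$ and not $\phi$. For a graph $V$, the quantity $\phi$ involves $\nabla^2V$ and has unbounded coefficients. The integrand of $F$, relative to $\rho$, involves only $V$ and $\nabla V$ and does not depend on the axial variable. Its cubic term is read off from a determinant, and is a multiple of the integrand of $B_1$. We then test the weak equation against a single Jacobi field. This replaces the second variation formulae, the weighted $W^{2,2}$ theory and the $L^p$ bootstrap of \cite[Sections 3--5]{Z}.

Second, we impose orthogonality to rotations only on a fixed compact piece of $\Gamma$, where Brouwer's theorem achieves it exactly. The condition survives cutting off, so the error terms of \cite[Section 6]{Z} and the interpolation that controls them do not arise.

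Third, in the applications we do not iterate over spatial scales at each time. We extend once and improve once per time step, and keep track of one number.

Several ingredients are borrowed. The list of Jacobi fields and the Gaussian moments in Section \ref{sec:cyl} are those of \cite[Section 4]{Z}. The splitting \eqref{eq:split} is a first order form of a device in \cite{CM15,CM19,Z}. Reading an obstruction from the leading term of a functional is familiar from Adams--Simon \cite{AS}, and a radial obstruction is used for Ricci shrinkers by Fang--Li \cite{FL}. Rotating to achieve exact orthogonality appears in Brendle--Choi \cite{BC}. The alternation of extension and improvement comes from \cite{CIM,CM15}, and our extension lemma is proved much as \cite[Lemma 3.5]{BL}. Radii carried forward in time also appear in \cite{BL} and, for Ricci flow, in Li \cite{L}.

No result of these papers is assumed. Theorems \ref{thm:first} and \ref{thm:second} use only textbook analysis. The applications also use the four general facts about MCF listed in Section \ref{sec:app}.

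\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:cyl} contains the expansion of $F$ and the study of its quadratic and cubic terms. The main estimate, for entire graphs, is in Section \ref{sec:entire}. We choose the rotation in Section \ref{sec:rot}, prove Theorems \ref{thm:first} and \ref{thm:second} in Section \ref{sec:loj}, and prove Theorems \ref{thm:unique} and \ref{thm:rigid} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Submanifolds are smooth and properly immersed, and $\Sigma\cap B_R$ means the preimage of $B_R$. We write
\[
x=(\ox,y,z)\in\R^{k+m}\times\R^{n-k}\times\R^{N-n-m},\qquad \langle x\rangle^2=1+|x|^2,
\]
and $\bar\rho$ for the Gaussian weight of $\R^{n-k}$. For a normal field $V$ on $\Gamma$ and a linear functional $\ell$ on such fields, set
\[
|V|_1^2=|V|^2+|\nabla V|^2,\qquad \|V\|^2=\|V\|^2_{W^{1,2}}=\int_\Gamma|V|_1^2\rho,\qquad \|\ell\|_*=\sup_{\|Z\|=1}|\ell(Z)| .
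\]
We take $\|V\|_{C^1}=\sup|V|_1$. The graph $\Gamma_V$ is the immersion $x+V$. We say that $\Sigma$ is an \emph{$\epsilon$-graph of $U$ in $B_R$} if $U$ is a normal field on an open subset of $\Gamma$ containing $\Gamma\cap B_{R-1}$, with $|U|_1\le\epsilon$, and $x+U$ parametrises $\Sigma\cap B_R$. Fix
\[
D=\oG\times\{|y|\le1\},\qquad \|\cdot\|_D=\|\cdot\|_{L^2(D)},\qquad R_0=10+\max_{\oG}|\ox| .
\]

The entropy is $\lambda(\Sigma)=\sup_{x_0,r}F(r^{-1}(\Sigma-x_0))$, and $|\Sigma\cap B_r|\le C\lambda(\Sigma)r^n$. Whenever $|\Sigma\cap B_r|\le vr^n$ for all $r\ge1$, summing over annuli of width one gives
\begin{equation}\label{eq:tail}
\int_{\Sigma\setminus B_{R-4}}\langle x\rangle^2\rho\le Cv\,\delta_R,\qquad \delta_R:=\e^{-(R-5)^2/4},\qquad R\ge R_0 .
\end{equation}

\section{Analysis on a cylinder}\label{sec:cyl}

\subsection{Expansion of $F$}

Define a symmetric bilinear form $Q$ and a symmetric trilinear form $T$ on normal fields by
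\begin{align*}
Q(V,V)&=\int_\Gamma\Big(|\nabla V|^2-\tfrac12|V|^2-|A^V|^2\Big)\rho,\\
T(V,V,V)&=\int_\Gamma\Big(3A^V_{ij}\langle\nabla_iV,\nabla_jV\rangle-A^V_{ij}A^V_{jl}A^V_{li}\Big)\rho .
\end{align*}
Thus $Q$ is the quadratic form of $-L$, and
\begin{equation}\label{eq:T}
|T(V_1,V_2,V_3)|\le C\int_\Gamma|V_1|_1|V_2|_1|V_3|_1\,\rho .
\end{equation}
Write $\cF(V)=F(\Gamma_V)$, and $\cF'(V)Z$ for its derivative in the direction $Z$.

\begin{lemma}\label{lem:exp}
If $\|V\|_{C^1}$ is small enough, then the Gaussian measure of $\Gamma_V$ is $f$ times that of $\Gamma$, where $\frac12\le f\le2$. Moreover $\cF'(V)$ extends to a bounded functional on $W^{1,2}$, and
\begin{align}
|\cF(V)-\cF(0)-\tfrac12Q(V,V)|&\le C\int_\Gamma|V|_1^3\rho,\label{eq:expF}\\
|\cF'(V)Z-Q(V,Z)-T(V,V,Z)|&\le C\int_\Gamma|V|_1^3|Z|_1\rho.\label{eq:expdF}
\end{align}
\end{lemma}

\begin{proof}
In an orthonormal frame $e_i$, put $S_{ij}=A^V_{ij}$ and $G_{ij}=\langle\nabla_iV,\nabla_jV\rangle$. The differential of $x+V$ sends $e_i$ to $e_i-S_{ij}e_j+\nabla_iV$, so the induced metric is $(I-S)^2+G$. The shrinker equation gives $\langle x,V\rangle=2\langle\bH,V\rangle=-2\tr S$. Hence
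\[
f=\det\big((I-S)^2+G\big)^{1/2}\exp\big(\tr S-\tfrac14|V|^2\big).
\]
This is a smooth function of $(V,\nabla V)$ and of the point of the compact factor $\oG$. It does not involve $y$, so its Taylor remainders are uniform on $\Gamma$. Factoring out $I-S$,
\begin{align*}
\log f&=\tr\log(I-S)+\tfrac12\tr\log\big(I+(I-S)^{-2}G\big)+\tr S-\tfrac14|V|^2\\
&=\tfrac12\big(\tr G-\tfrac12|V|^2-\tr S^2\big)+\tfrac13\big(3\tr SG-\tr S^3\big)+O(|V|_1^4).
\end{align*}
There is no linear term, so $f-1$ has the same expansion. The two brackets are the integrands of $Q$ and $T$. The remainder is smooth and vanishes to fourth order, so its derivative in $(V,\nabla V)$ is $O(|V|_1^3)$. Integrating $f$ and its derivative proves the lemma.
\end{proof}

\subsection{The quadratic term}

Consider the finite dimensional spaces
\[
\cK_0=\{(\xi x)^\perp:\xi\in\mathfrak{so}(N)\},\qquad
\cK_1=\operatorname{span}\{(y_iy_j-2\delta_{ij})\bH\}.
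\]
Fields in $\cK_0$ are affine in $y$, so $\|\cdot\|_D$ is a norm on $\cK_0$. Let $P$ be the $L^2(D)$-orthogonal projection onto $\cK_0$. Note that $PV$ depends only on $V|_D$.

\begin{lemma}\label{lem:lin}
We have $\ker Q=\cK_0\oplus\cK_1$. Every $V\in W^{1,2}$ with $PV=0$ can be written as $V=J+h$, where $J\in\cK_1$ and $\|h\|\le C\|Q(V,\cdot)\|_*$.
\end{lemma}

\begin{proof}
We separate variables. On $\Gamma$ we have $L=\mathring L+\bar\cL$, where $\bar\cL$ is the drift Laplacian in $y$. The operator $\mathring L$ acts as the Jacobi operator on the normal bundle of $\oG\subset\R^{k+m}$, and as $\cL_{\oG}+\frac12$ on the coefficient of each $\pr_{z_\alpha}$. A Hermite polynomial $u(y)$ of degree $b$ satisfies $\bar\cL u=-\frac b2u$. The products $uZ$, with $Z$ running through an eigenbasis of $\mathring L$, give an orthogonal basis of $L^2$ by eigenfields of $L$. So $\ker Q$ is spanned by those products with $\mathring LZ=\frac b2Z$.

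Since $\bH$ spans its eigenspace, $\oG$ is connected. By (A1) and (A2), the products with $b\le1$ therefore span the same space as
\[
\ox_i\pr_{\ox_j}^\perp-\ox_j\pr_{\ox_i}^\perp,\qquad \ox_i\pr_{z_\alpha},\qquad y_j\pr_{\ox_i}^\perp,\qquad y_j\pr_{z_\alpha}.
\]
This space is $\cK_0$. The products with $b=2$ span $\cK_1$, and there are none with $b\ge3$. Distinct eigenspaces of $\mathring L$ are orthogonal, so $\cK_1\perp\cK_0$ on every slice $\oG\times\{y\}$. In particular $P\cK_1=0$.

Integrating $\operatorname{div}(|Z|^2\rho\,y)$ over $\Gamma$ gives $\||y|Z\|_{L^2}\le C\|Z\|$. With Rellich's theorem, this shows that $W^{1,2}$ embeds compactly in $L^2$. Since $Q$ differs from the inner product of $W^{1,2}$ by a form bounded on $L^2$, the Fredholm alternative gives
\[
V=J_0+J+h',\qquad J_0\in\cK_0,\quad J\in\cK_1,\quad \|h'\|\le C\|Q(V,\cdot)\|_* .
\]
Applying $P$ shows that $J_0=-Ph'$. Take $h=h'-Ph'$.
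\end{proof}

\subsection{The cubic term}

The obstruction is detected by the single field
\[
\Psi=w\bH\in\cK_1,\qquad w=\sum_i(y_i^2-2).
\]

\begin{lemma}\label{lem:cubic}
Every $J\in\cK_1$ satisfies $\|J\|^2\le C|T(J,J,\Psi)|$.
\end{lemma}

\begin{proof}
Let $u(y)$ be a polynomial. Since $A$ vanishes in the $y$ directions, no derivative of $u$ enters $T(u\bH,u\bH,u\bH)$, which therefore equals $-B_1(\oG)\int u^3\bar\rho$. By polarisation,
\[
T(u\bH,u\bH,\Psi)=-B_1(\oG)\int u^2w\,\bar\rho .
\]
If $J=u\bH\in\cK_1$, we may rotate the $y$ coordinates so that $u=\sum_ic_i(y_i^2-2)$. With respect to $\bar\rho$, the functions $y_i^2-2$ are independent, and their first three moments are $0$, $8$ and $64$. Hence $\int u^2w\,\bar\rho=64\sum_ic_i^2$. Since $\|J\|^2\le C\sum_ic_i^2$, the lemma follows from (A3).
\end{proof}

\section{Estimates for entire graphs}\label{sec:entire}

\begin{proposition}\label{prop:entire}
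There is $\bar\epsilon>0$ as follows. Let $V$ be a normal field on $\Gamma$ with $\|V\|_{C^1}\le\bar\epsilon$ and $PV=0$, and put $\cE=\|\cF'(V)\|_*$. Then for every $\beta\in[\frac12,1)$,
\begin{align}
\|V\|^2&\le C|\cF'(V)\Psi|+C_\beta\,\cE^{2\beta},\label{eq:entire1}\\
|\cF(V)-\cF(0)|&\le C(\cE^2+\|V\|^3).\label{eq:entire2}
\end{align}
\end{proposition}

\begin{proof}
The constants below do not depend on $\bar\epsilon\le1$. Write $V=J+h$ as in Lemma \ref{lem:lin}. Since $Q$ is bounded, $\|h\|+\|J\|\le C\|V\|$, and so
\begin{equation}\label{eq:J}
|J|_1\le C\langle x\rangle^2\|V\| .
\end{equation}
At each point either $|V|_1\le2|h|_1$ or $|V|_1\le2|J|_1$. Therefore
\begin{equation}\label{eq:split}
|V|_1^2\le2\bar\epsilon|h|_1+4|J|_1^2,\qquad |V|_1^3\le4|h|_1^2+8|J|_1^3 .
\end{equation}

We first estimate $h$. Lemma \ref{lem:lin}, \eqref{eq:expdF} and \eqref{eq:T} give the first of the following bounds, and \eqref{eq:J} and \eqref{eq:split} give the second:
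\[
\|h\|\le C\cE+C\big\||V|_1^2\big\|_{L^2},\qquad
\big\||V|_1^2\big\|_{L^2}\le2\bar\epsilon\|h\|+C\|V\|^2 .
\]
For small $\bar\epsilon$ they combine to
\begin{equation}\label{eq:h}
\|h\|+\big\||V|_1^2\big\|_{L^2}\le C(\cE+\|V\|^2).
\end{equation}
Since $Q(V,V)=Q(h,h)$, it follows from \eqref{eq:expF}, \eqref{eq:J} and \eqref{eq:split} that $|\cF(V)-\cF(0)|\le C(\|h\|^2+\|V\|^3)$. With \eqref{eq:h} this proves \eqref{eq:entire2}.

To estimate $J$, take $Z=\Psi$ in \eqref{eq:expdF}. We have
\[
Q(V,\Psi)=0,\qquad T(V,V,\Psi)=T(J,J,\Psi)+T(h,V+J,\Psi),
\]
and $|\Psi|_1\le C\langle x\rangle^2$. So Lemma \ref{lem:cubic} gives
\[
\|J\|^2\le C|\cF'(V)\Psi|+C\int_\Gamma\big(|h|_1+|V|_1^2\big)\big(|V|_1+|J|_1\big)\langle x\rangle^2\rho .
\]
The last integral also bounds $\|h\|^2$, because $|h|_1\le|V|_1+|J|_1$. Let $\omega$ be the $L^2$ norm of $(|V|_1+|J|_1)\langle x\rangle^2$. By Cauchy--Schwarz and \eqref{eq:h},
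\[
\|V\|^2\le C|\cF'(V)\Psi|+C\omega\,(\cE+\|V\|^2).
\]
By \eqref{eq:J} we have $\omega\le C\bar\epsilon$, so the term $C\omega\|V\|^2$ is absorbed when $\bar\epsilon$ is small. For the term $C\omega\cE$, put $\kappa=2-1/\beta\in[0,1)$. Then $|V|_1\le|V|_1^\kappa$, and H\"older's inequality with \eqref{eq:J} gives $\omega\le C_\beta\|V\|^\kappa$. By Young's inequality,
\[
C\omega\cE\le\tfrac12\|V\|^2+C_\beta\,\cE^{2/(2-\kappa)} .
\]
Since $2/(2-\kappa)=2\beta$, this proves \eqref{eq:entire1}.
\end{proof}

\section{Rotation}\label{sec:rot}

In this section we arrange that $PV=0$. It is convenient to rotate $\Sigma$ and keep $\Gamma$ fixed. We begin with the standard fact that an immersion near $\Gamma$ is a normal graph.

\begin{lemma}\label{lem:graph}
Let $Y:\Gamma\cap B_r\to\R^N$ be smooth, with $\|Y-x\|_{C^1}\le\epsilon$, where $\epsilon$ is small depending only on $\Gamma$. Then there are a normal field $W$ on $\Gamma\cap B_{r-1}$, and a diffeomorphism $\sigma$ from $\Gamma\cap B_{r-1}$ onto an open set containing $\Gamma\cap B_{r-3/2}$, such that
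\[
x+W=Y\circ\sigma,\qquad |W|_1\le C\epsilon,\qquad \dist_\Gamma(\sigma(p),p)\le C|(Y-x)^\top(p)| .
\]
If $Y$ depends smoothly on a parameter, then so does $W$.
\end{lemma}

\begin{proof}
Fix $p\in\Gamma\cap B_{r-1/2}$, and let $\top$ denote projection to $T_p\Gamma$. As $\Gamma$ is compact modulo translations, $p'\mapsto(x(p')-x(p))^\top$ is a chart on a small intrinsic ball about $p$, with radius and bounds independent of $p$. The map $p'\mapsto(Y(p')-x(p))^\top$ is $\epsilon$-close to this chart in $C^1$. By the inverse function theorem it has a unique zero $\sigma(p)$ in the ball. This zero obeys the distance bound and depends smoothly on $p$ and on parameters.

Thus $W=Y\circ\sigma-x$ is normal and $|W|\le C\epsilon$. Differentiating gives $(dY\,d\sigma)^\top=I-A^W$ and $(dY\,d\sigma)^\perp=\nabla W$. By the first identity, $\sigma$ is $C\epsilon$-close to the identity in $C^1$, so it is a diffeomorphism with the stated image. By the second, $|\nabla W|\le C\epsilon$.
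\end{proof}

\begin{proposition}\label{prop:rot}
Let $\Sigma$ be an $\epsilon$-graph of $U$ in $B_R$, with $R\ge R_0$ and $\|PU\|_D\le\epsilon/R$. If $\epsilon$ is small depending only on $\Gamma$, there are $\Theta\in\mathrm{SO}(N)$ and a normal field $W$ on $\Gamma\cap B_{R-2}$ with
\[
PW=0,\qquad |W|_1\le C\epsilon,\qquad |\Theta-\id|\le C\|PU\|_D,
\]
such that $\Theta\Sigma\cap B_{R-3}\subset\Gamma_W\subset\Theta\Sigma\cap B_R$. If $PU=0$, then $W=U$.
\end{proposition}

\begin{proof}
Choose a linear map $J\mapsto\xi_J$ from $\cK_0$ to $\mathfrak{so}(N)$ with $(\xi_Jx)^\perp=J$. Let $\mathcal B\subset\cK_0$ be the ball $\|J\|_D\le2\|PU\|_D$. For $J\in\mathcal B$, the matrix $\xi=\xi_J$ has $|\xi|\le C\epsilon/R$. So $Y=\e^{\xi}(x+U)$ is $C\epsilon$-close to $x$ in $C^1(\Gamma\cap B_{R-1})$. Lemma \ref{lem:graph} gives a field $W_J$, continuous in $J$, which together with $\Theta=\e^\xi$ satisfies the required bounds and inclusions. It remains to find $J$ with $PW_J=0$.

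Let $p\in D$ and $p'=\sigma(p)$. Since $U$ is normal, $|(Y-x)^\top(p)|\le C|\xi|$, and hence $\dist_\Gamma(p',p)\le C|\xi|$. It follows that
\[
W_J(p)=\e^\xi(x+U)(p')-x(p)=\big(x(p')-x(p)\big)+U(p)+\xi x(p)+O(\epsilon|\xi|).
\]
Take normal parts at $p$. The first bracket contributes $O(|\xi|^2)$, so
\[
\|W_J-U-J\|_D\le C\epsilon\|J\|_D .
\]
Thus $\|J-PW_J\|_D\le\|PU\|_D+C\epsilon\|J\|_D$. For small $\epsilon$, the continuous map $J\mapsto J-PW_J$ sends $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point, and there $PW_J=0$.
\end{proof}

\section{{\L}ojasiewicz inequalities}\label{sec:loj}

We prove both inequalities in a form that also records the rotation.

\begin{theorem}\label{thm:loj}
There is $\epsilon_0>0$ as follows. Let $\Sigma$ be an $\epsilon$-graph of $U$ in $B_R$, with $\epsilon\le\epsilon_0$, $R\ge R_0$ and $\|PU\|_D\le\epsilon/R$. Then there are $\Theta\in\mathrm{SO}(N)$ and a compactly supported normal field $V$ on $\Gamma$ such that $\Gamma_V\cap B_{R-4}=\Theta\Sigma\cap B_{R-4}$,
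\[
PV=0,\qquad |V|_1\le C\epsilon,\qquad |\Theta-\id|\le C\|PU\|_D,
\]
and \eqref{eq:first} holds. If $\lambda(\Sigma)\le\lambda_0$, then \eqref{eq:second} holds too.
\end{theorem}

\begin{proof}
Let $\eta_r$ be a smooth cutoff function, equal to $1$ on $B_r$ and supported in $B_{r+1}$, with derivatives bounded independently of $r$. Take $\Theta$ and $W$ from Proposition \ref{prop:rot}, and set $V=\eta_{R-3}W$. Only the two inequalities need proof. For small $\epsilon_0$, Proposition \ref{prop:entire} applies to $V$.

Split a test field as $Z=\eta_{R-4}Z+(1-\eta_{R-4})Z$. Over the support of the first piece, $\Gamma_V$ is part of $\Theta\Sigma\cap B_R$. If $\phi_V$ denotes the value of $\phi$ on $\Gamma_V$, the first variation formula gives
\[
\cF'(V)(\eta_{R-4}Z)=-\int_\Gamma\langle\phi_V,\eta_{R-4}Z\rangle f\rho .
\]
For the second piece we use \eqref{eq:expdF} and $|V|_1\le1$. Altogether,
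\[
|\cF'(V)Z|\le C\int_{\Gamma\cap B_{R-3}}|\phi_V||Z|\rho+C\int_{\Gamma\setminus B_{R-4}}|Z|_1\rho .
\]
By H\"older's inequality, \eqref{eq:tail} and $f\ge\frac12$, it follows that
\[
\cE\le C\big(\|\phi\|_{L^2(B_R)}+\delta_R^{1/2}\big),\qquad
|\cF'(V)\Psi|\le C_q\|\phi\|_{L^q(B_R)}+C\delta_R .
\]
Inserting these in \eqref{eq:entire1} proves \eqref{eq:first}.

For \eqref{eq:second} we may assume $\|\phi\|_{L^2(B_R)}\le1$, since $F(\Sigma)\le\lambda_0$. Then \eqref{eq:first}, with $q=2$ and $\beta=\frac23$, gives
\[
\|V\|^3\le C\big(\|\phi\|_{L^2(B_R)}^{3/2}+\delta_R\big).
\]
The same bound holds for $\cE^2$, and hence for $|F(\Gamma_V)-F(\Gamma)|$ by \eqref{eq:entire2}. Finally, $|F(\Sigma)-F(\Gamma_V)|\le C(\lambda_0)\delta_R$ by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first} and \ref{thm:second}]
Rotate so that $U$ is defined over $\Gamma$. Since $\|PU\|_D\le\|U\|_{L^2}$, Theorem \ref{thm:loj} applies, and we transfer $V$ to $\Theta^{-1}\Gamma$. Bounds on $A$ and $\nabla A$ bound the $C^3$ norm of the $C^1$-small graph $W$, and hence that of $V$. Interpolating between $C^1$ and $C^3$ gives the $C^{2,\alpha}$ bound.
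\end{proof}

\begin{remark}\label{rem:order}
In \cite[Theorem 1.3]{Z}, the threshold in $\|U\|_{C^2}\le\epsilon_2$ is fixed first, and $\|V\|_{C^{2,\alpha}}\le\epsilon_1$ is asserted for every $\epsilon_1$ once $R$ is large. This cannot hold for a graph containing all of $\Sigma\cap B_{R-6}$. Let $\Gamma=\mathbb S^1_{\sqrt2}\times\R$, and let $\Sigma$ be the surface of revolution of radius $\sqrt2+c\chi(y-R+10)$. Here $\chi$ is supported in $[-1,1]$ and equals $1$ near $0$, and $c>0$ is fixed and small in terms of $\epsilon_2$. All the hypotheses hold uniformly as $R\to\infty$. But $|A|=1/(\sqrt2+c)$ somewhere in $B_{R-6}$, while a graph with $\|V\|_{C^2}\le\epsilon_1$ has $|A|=1/\sqrt2+O(\epsilon_1)$.

With $\epsilon$ fixed, the clause does hold on the ball that \eqref{eq:first} controls. If $\|V\|_{L^2}^2\le\e^{-r^2/4}$, the unweighted integral of $|V|^2$ over $\Gamma\cap B_{r-1}$ is at most $C\e^{-r/2}$. Interpolating with the $C^3$ bound gives $\|V\|_{C^{2,\alpha}(B_{r-2})}\le\epsilon_1$ once $r$ is large in terms of $\epsilon_1$ and $K_1$.
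\end{remark}

\section{Applications}\label{sec:app}

For a MCF $M_t$ defined up to time $0$, the rescaled flow $\Sigma_s=\e^{s/2}M_t$, $t=-\e^{-s}$, has normal velocity $\phi$. In this section all rescaled flows have $\lambda\le\lambda_0$, and also $|A|\le K_0$ if $\oG$ is not embedded. Constants may depend on $\lambda_0$ and $K_0$. We use the following facts, which hold in every codimension.

\begin{itemize}
\item[(F1)] \emph{Monotonicity} \cite{H,E}. For $s<s'$, the integral of $\|\phi\|_{L^2}^2$ over $[s,s']$ is $F(\Sigma_s)-F(\Sigma_{s'})$.
\item[(F2)] \emph{Interior estimates} (see \cite{E,W}). A bound for $|A|$ on $B_r(x_0)\times[t-r^2,t]$ gives bounds for every $|\nabla^jA|$ on $M_t\cap B_{r/2}(x_0)$.
\item[(F3)] \emph{Local regularity} (White \cite{W}, combined with monotonicity). There are dimensional constants $\epsilon_W,C_W>0$ as follows. Let $0<t_2-t_1\le1$, and suppose that $F(r^{-1}(M_{t_1}-x_1))\le1+\epsilon_W$ whenever $|x_1-x_0|<1$ and $r^2\le t_2-t_1$. If $x_0\in M_{t_2}$, then $|A|^2\le C_W/(t_2-t_1)$ at $(x_0,t_2)$.
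\item[(F4)] \emph{Uniqueness} (Chen--Yin \cite[Theorem 1.1]{CY}). Two smooth solutions of $\pr_tX=-\bH$ on a compact time interval coincide if they have bounded second fundamental form and the same complete initial immersion.
\end{itemize}

Fix $\tau\in(0,\frac15)$. If $\oG$ is embedded, take $\tau$ so small that
\begin{equation}\label{eq:tau}
F(r^{-1}(\Gamma-x_1))\le1+\epsilon_W/2\qquad\text{for all $x_1\in\R^N$ and $r^2\le5\tau$.}
\end{equation}
Put $K=1+\max_\Gamma|A|$, and for $a\in(0,1)$ define $R(a)>0$ by $\e^{-R(a)^2/4}=a$. We call a rescaled flow \emph{$a$-close at time $s$} if
\begin{itemize}
\item[(i)] $|A|\le K$ in $B_{R(a)}$ during $[s-\tau,s]$;
\item[(ii)] $\Sigma_s$ is an $\epsilon_0$-graph of some $U$ in $B_{R(a)}$, with $PU=0$ and $\|U\|_{L^2}^2\le a$.
\end{itemize}
For fixed small $a$, Proposition \ref{prop:rot} shows:
\begin{itemize}
\item[($\star$)] If during $[s-\tau,s]$ the flow is a graph over $\Gamma$ in $B_{R(a)+3}$ with small enough $C^2$ norm, then a rotation of it is $a$-close at time $s$.
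\end{itemize}

\subsection{Extension step}

The unrescaled flow follows the shrinking cylinder for a short time on almost the same ball, and rescaling enlarges this ball.

\begin{lemma}\label{lem:ext}
Given $\epsilon>0$, the following holds for all small enough $a$. Suppose that the flow is $a$-close at time $0$, and let $R=R(a)$. Then for $s\in[0,3\tau]$, in the ball of radius $\e^{s/2}(R-4\sqrt R)$, the slice $\Sigma_s$ has $|A|\le K$ and is an $\epsilon$-graph of a field $U_s$. This field is smooth in $s$, and $U_0=U$.
\end{lemma}

\begin{proof}
We work with $M_t$, so that $M_{-1}=\Sigma_0$, and put $\mathcal I=[-1,-\e^{-3\tau}]$. Below, $o(1)$ tends to zero as $R\to\infty$, uniformly over all flows considered.

\emph{The initial slice.} By (i) and (F2), all derivatives of $A$ are bounded in $B_{R-1}\times[-1-\frac\tau2,-1]$. So all derivatives of $U$ are bounded on $\Gamma\cap B_{R-2}$. By (ii), the unweighted integral of $|U|^2$ over this set is at most $C\e^{-R}$. By interpolation,
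\begin{equation}\label{eq:init}
\|U\|_{C^j(\Gamma\cap B_{R-3})}=o(1)\qquad\text{for every } j.
\end{equation}

\emph{A curvature bound.} We claim that $|A|\le C$ in $B_{R-\sqrt R}\times\mathcal I$. If $\oG$ is not embedded, this is assumed. Otherwise fix a small $c\in(0,\frac\tau2)$ and follow the flow back to time $t_1=-1-c$. By \eqref{eq:init} and the bounds on $A$ and $\nabla A$, the piece $M_{t_1}\cap B_{R-5}$ is parametrised over part of $\Gamma\cap B_{R-4}$ by a map within $Cc+o(1)$ of $x$ in $C^1(\Gamma\cap B_{R-3})$. Using a tubular neighbourhood of $\Gamma$, extend this map from $\Gamma\cap B_{R-4}$ to a diffeomorphism of $\R^N$ with bi-Lipschitz constant $1+Cc+o(1)$. Then \eqref{eq:tau} gives
\[
F(r^{-1}(M_{t_1}-x_1))\le1+\epsilon_W/2+Cc+o(1)
\]
for $r^2\le4\tau$ and $|x_1|\le R-\sqrt R+1$. Here the part outside $B_{R-5}$ contributes $o(1)$, by the entropy bound. For small $c$ and large $R$, (F3) yields $|A|^2\le C_W/c$, as claimed. By (F2), all derivatives of $A$ are then bounded in $B_{R-\sqrt R-1}\times\mathcal I$.

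\emph{Comparison with the cylinder.} Parametrise the flow by $\pr_tX=-\bH$, with $X=x+U$ at $t=-1$. The speed is bounded, so $X$ is defined on $(\Gamma\cap B_{R-2\sqrt R})\times\mathcal I$. The corresponding solution for $U=0$ is
\[
X^0(p,y,t)=\big(\sqrt{-t}\,\ox(\varphi_t(p)),\,y,\,0\big),
\]
where the $\varphi_t$ are diffeomorphisms of $\oG$. We claim that
\begin{equation}\label{eq:compare}
\sup_{t\in\mathcal I}\|X-X^0\|_{C^2(\Gamma\cap B_{R-3\sqrt R})}=o(1).
\end{equation}
If not, take a sequence of counterexamples with $R\to\infty$, and translate along the axis so that the offending points have $y=0$. The domains now exhaust $\Gamma$. Integrating the curvature bounds in time from \eqref{eq:init} bounds all derivatives of $X$. So a subsequence converges locally smoothly to a solution on $\Gamma\times\mathcal I$ with bounded $|A|$ and initial value $x$. By (F4) the limit is $X^0$, a contradiction.

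Finally, let $t=-\e^{-s}$. By \eqref{eq:compare}, the map
\[
Y_s(p,y)=\e^{s/2}X(\varphi_t^{-1}(p),\e^{-s/2}y,t)
\]
is $o(1)$-close to $x$ in $C^2$ on the ball of radius $\e^{s/2}(R-3\sqrt R-C)$. It covers all of $\Sigma_s$ in the ball of radius $\e^{s/2}(R-4\sqrt R)$, because by the speed bound every point of $M_t\cap B_{R-4\sqrt R}$ comes from $M_{-1}\cap B_{R-4\sqrt R+C}$. Now apply Lemma \ref{lem:graph}.
\end{proof}

\subsection{Improvement step}

Set $\theta=\e^{\tau/4}\in(1,\frac32)$.

\begin{proposition}\label{prop:step}
There are $\Lambda\ge1$ and $a_*>0$ as follows. Suppose that the flow is $a$-close at time $s$, and that
\[
a':=\frac a2+\Lambda\mu\le a_*,\qquad\text{where }\ \mu=\big(F(\Sigma_s)-F(\Sigma_{s+3\tau})\big)^{1/2}.
\]
Then for some $s'\in[s+2\tau,s+3\tau]$ and some rotation $\Theta$ with $|\Theta-\id|\le C\mu$, the flow rotated by $\Theta$ is $a'$-close at time $s'$. Moreover,
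\begin{equation}\label{eq:excess}
|F(\Sigma_{s'})-F(\Gamma)|\le C(a')^\theta .
\end{equation}
\end{proposition}

\begin{proof}
Take $s=0$ and $R=R(a)$. Fix $\epsilon\le\epsilon_0$ so that the bound $C\epsilon$ in Theorem \ref{thm:loj} is at most $\epsilon_0$. Since $a\le2a_*$, Lemma \ref{lem:ext} applies when $a_*$ is small. The vector $\pr_sU_s$ is normal to $\Gamma$, and its component normal to $\Sigma_s$ is $\phi$. Hence
\begin{equation}\label{eq:speed}
|\pr_sU_s|\le2|\phi| .
\end{equation}
By (F1) we may choose $s'\in[2\tau,3\tau]$ with $\|\phi\|^2_{L^2(\Sigma_{s'})}\le\mu^2/\tau$. Since $PU_0=0$, (F1) and \eqref{eq:speed} also give
\[
\|PU_{s'}\|_D\le\|U_{s'}-U_0\|_D\le C\mu\le Ca' .
\]

Let $R'=\theta R(a')+5$, so that $\delta_{R'}=(a')^{\theta^2}$. As $a'\ge a/2$, we have $R(a')\le R+1$. For small $a_*$ it follows that
\[
R'\le\e^{\tau/2}(R-4\sqrt R),\qquad Ca'\le\epsilon/R' .
\]
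By the first inequality, during $[\tau,3\tau]$ the flow is an $\epsilon$-graph in $B_{R'}$ with $|A|\le K$ there. This gives (i) at time $s'$. By the second, Theorem \ref{thm:loj} applies to $\Sigma_{s'}$ in $B_{R'}$. With $q=2$ and $\beta=1/\theta$, it gives $\Theta$ and $V$ with $PV=0$, $|V|_1\le\epsilon_0$, $|\Theta-\id|\le C\mu$, and
\[
\|V\|^2\le C_1\big(\mu+(a')^\theta\big),\qquad
|F(\Sigma_{s'})-F(\Gamma)|\le C\big(\mu^{3/2}+(a')^{\theta^2}\big).
\]
Here $C_1\ge1$ does not depend on $\Lambda$ or $a_*$. Take $\Lambda=2C_1$, and $a_*$ so small that $C_1a_*^{\theta-1}\le\frac12$. Then $\|V\|^2\le a'$, which gives (ii). Since $\mu\le a'$ and $1<\theta<\frac32$, we also get \eqref{eq:excess}.
\end{proof}

\subsection{Uniqueness of blowups}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Translate $(x_0,t_0)$ to the origin and rescale. The type I condition becomes $|A|\le K_0$. Along a sequence of time translations tending to infinity, the flow converges locally smoothly to the static flow $\Gamma$, as a single graph. In the embedded case this follows from local regularity. In the type I case blowups converge smoothly as immersions, by (F2), and the hypothesis is that the limit is $\Gamma$. By (F1) and \eqref{eq:tail}, $F(\Sigma_s)$ decreases to $F(\Gamma)$.

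Using ($\star$), choose $s_0$ and $\Theta_0$ so that the flow rotated by $\Theta_0$ is $a_*$-close at time $s_0$, and so that $\Lambda(F(\Sigma_{s_0})-F(\Gamma))^{1/2}\le a_*/2$. Then Proposition \ref{prop:step} can be applied indefinitely. It gives times $s_j\to\infty$ and rotations $\Theta_j$ such that the flow rotated by $\Theta_j$ is $a_j$-close at time $s_j$, where $a_0=a_*$ and
\[
a_{j+1}=\tfrac12a_j+\Lambda\mu_j\le a_*,\qquad \mu_j^2=F(\Sigma_{s_j})-F(\Sigma_{s_j+3\tau}).
\]
Moreover $|\Theta_{j+1}-\Theta_j|\le C\mu_j\le Ca_{j+1}$.

We show that $\sum a_j<\infty$. Since $s_i+3\tau\le s_{i+2}$, \eqref{eq:excess} gives, for $j\ge1$,
\[
\sum_{i\ge j}\mu_i^2\le2\big(F(\Sigma_{s_j})-F(\Gamma)\big)\le Ca_j^\theta .
\]
Sum the inequality $a_{i+1}^2\le\frac12a_i^2+2\Lambda^2\mu_i^2$ over $j\le i\le l$ and let $l\to\infty$. We obtain
\[
S_j:=\sum_{i\ge j}a_i^2\le2a_j^2+4\Lambda^2\sum_{i\ge j}\mu_i^2\le Ca_j^\theta .
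\]
With $\gamma=1-1/\theta\in(0,1)$, concavity now gives
\[
S_j^\gamma-S_{j+1}^\gamma\ge\gamma\,a_j^2\,S_j^{-1/\theta}\ge a_j/C .
\]
The left side telescopes, so $\sum a_j<\infty$.

Consequently $a_j\to0$, and $\Theta_j$ converges to a rotation $\Theta_\infty$. Lemma \ref{lem:ext}, applied on each $[s_j,s_{j+1}]$, shows that $\Sigma_s\to\Theta_\infty^{-1}\Gamma$ locally in $C^1$ as $s\to\infty$. The convergence is smooth by (F2). Since $\Gamma$ is a subsequential limit, the limit is $\Gamma$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Regard $\Sigma$ as a static rescaled flow. For large $R_1$, by ($\star$) we may rotate it to be $a_*$-close. Apply Proposition \ref{prop:step} repeatedly. Since $\mu=0$, no further rotation occurs, and $a_j=2^{-j}a_*$. So $\Sigma$ is the graph of a field $U_j$ in $B_{R(a_j)}$, with $\|U_j\|_{L^2}^2\le a_j$. By \eqref{eq:speed} and the last clause of Proposition \ref{prop:rot}, $U_j$ agrees with all later fields on $\Gamma\cap B_{R(a_j)/2}$. It therefore vanishes there. As $R(a_j)\to\infty$, we conclude that $\Sigma=\Gamma$.
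\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem{AS} D. Adams and L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37 (1988), 225--254.

\bibitem{BL} R. H. Bamler and Y. Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem{BC} S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. 217 (2019), 35--76.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. 15 (2007), 435--490.

\bibitem{CS} O. Chodosh and F. Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. 170 (2021), 3601--3657.

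\bibitem{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015), 363--382.

\bibitem{CM15} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and {\L}ojasiewicz inequalities}, Ann. of Math. 182 (2015), 221--285.

\bibitem{CM19} T. H. Colding and W. P. Minicozzi II, \emph{Regularity of elliptic and parabolic systems}, arXiv:1905.00085.

\bibitem{E} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{ELS} C. G. Evans, J. D. Lotay and F. Schulze, \emph{Remarks on the self-shrinking Clifford torus}, J. Reine Angew. Math. 765 (2020), 139--170.

\bibitem{FL} H. Fang and Y. Li, \emph{On the rigidity of generalized cylinders}, arXiv:2611.33641.

\bibitem{G} S. Ghosh, \emph{Cylindrical tangent flows in mean curvature flow}, arXiv:2508.05517.

\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

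\bibitem{L} Y. Li, \emph{Strong uniqueness of generalized cylindrical tangent flows}, arXiv:2611.41106.

\bibitem{Sch} F. Schulze, \emph{Uniqueness of compact tangent flows in mean curvature flow}, J. Reine Angew. Math. 690 (2014), 163--172.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{W} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.

\bibitem{Z} J. J. Zhu, \emph{{\L}ojasiewicz inequalities, uniqueness and rigidity for cylindrical self-shrinkers}, Camb. J. Math. (2025). Statements and numbering refer to arXiv:2011.01633.

\bibitem{Z2} J. J. Zhu, \emph{{\L}ojasiewicz inequalities for mean convex self-shrinkers}, arXiv:2101.09025.

\end{thebibliography}

\end{document}
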